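# Fully backreacted black holes scalarized by parity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar field with an even coupling $f(\phi)$ to the electromagnetic Chern-Simons term can destabilize a Kerr-Newman black hole. The resulting hair has so far been computed only on a fixed background. We prove that the fully coupled equations have smooth, asymptotically flat, scalarized black hole solutions. If $f$ varies by at most $1/16$, every subextremal Kerr-Newman black hole with a growing axisymmetric scalar mode has a scalarized counterpart. Its mass lies below the Kerr-Newman value at equal area, angular momentum and charge. At strong coupling such solutions exist even at zero angular momentum, where there is no tachyonic instability, and they break spherical symmetry spontaneously. For couplings of any amplitude, including the quadratic one, scalarized solutions accumulate at the instability threshold.

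## I. Introduction

Gravitational waves and horizon-scale images now test whether black holes carry anything besides mass, spin and charge. Spontaneous scalarization is a leading way in which they might. A scalar field acquires a negative effective mass squared near the horizon, and the hairless solution gives way to a hairy one. This happens for couplings to the Gauss-Bonnet invariant [1] and to the Maxwell invariant [2]. In the latter case, rotating solutions have been constructed numerically [3].

Parity-violating invariants provide another source, because they take both signs around a rotating black hole. The gravitational Chern-Simons term was studied in Ref. [4]. Lin, Zhu, Zhang and Wang [5] evolved a scalar coupled to $R\tilde R$ or $F\tilde F$ on a fixed Kerr-Newman (KN) background. They found an instability that saturates, and they left the construction of the backreacted black hole open. Recent work on magnetized backgrounds [6] and on combined couplings [7] also keeps the background fixed.

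Backreacted solutions with an $F\tilde F$ interaction are known numerically or perturbatively in two other settings. One is spherical black holes with magnetic charge [8]. The other is the linear axion coupling [9,10], for which a rotating KN black hole is not a solution. To our knowledge, no purely electric solution has been obtained for the even couplings of Ref. [5].

In this paper we prove that such solutions exist. Theorem 1 covers the whole region of axisymmetric instability, under an explicit bound on the amplitude of the coupling. Theorem 2 shows that scalarized black holes extend beyond that region, down to zero spin. Theorem 3 treats arbitrary even couplings near the threshold.

We use Weinstein's harmonic map formulation [11], the renormalized energy of Ref. [12], and the convexity inequality of Ref. [13]. The existence and regularity theory for Einstein-Maxwell fields [11,14] concerns negatively curved target spaces, and the scalar coupling destroys that property. The main step here is an estimate at the rotation axis that survives the coupling.

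## II. The model

With the normalization of Ref. [6], the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R-F_{\mu\nu}F^{\mu\nu}-\tfrac12\nabla_\mu\phi\nabla^\mu\phi-f(\phi)F\tilde F\Big].\tag{1}
$$

The last term has no stress tensor. The matter equations are $\nabla_\mu(F^{\mu\nu}+f\tilde F^{\mu\nu})=0$ and $\Box\phi=f'F\tilde F$. Throughout, $f$ is smooth and even, with $f(0)=0$ and $\alpha=f''(0)$. The choice made in Ref. [5] is

$$
f(\phi)=\frac{\alpha}{2\beta}\big(1-e^{-\beta\phi^2}\big).\tag{2}
$$

Every KN black hole is a solution with $\phi=0$. We consider subextremal, electrically charged ones, with horizon radii $r_\pm$. For these,

$$
F\tilde F=\frac{8aQ^2r\cos\theta\,(r^2-a^2\cos^2\theta)}{(r^2+a^2\cos^2\theta)^4}.
$$

Axisymmetric scalar perturbations are governed by the quadratic form

$$
I_\alpha[\xi]=\int\Big[(r-r_+)(r-r_-)|\xi_r|^2+|\xi_\theta|^2+\alpha(r^2+a^2\cos^2\theta)F\tilde F\,|\xi|^2\Big]\sin\theta\,dr\,d\theta .
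$$

Since $F\tilde F$ is odd under $\theta\to\pi-\theta$, this form is nonnegative exactly when $|\alpha|\le\alpha_c$, for some threshold $\alpha_c$. The threshold is finite if $aQ\ne0$, as one sees by supporting $\xi$ where $F\tilde F<0$. Hardy's inequality $\int(r-r_+)^2|\xi_r|^2dr\ge\frac14\int|\xi|^2dr$ gives

$$
\alpha_c\ge\frac{r_+^3}{32|a|Q^2}.\tag{3}
$$

For a growing mode $e^{-i\omega t}\xi(r,\theta)$, integration by parts shows that $I_\alpha[\xi]$ is a positive multiple of $\omega^2$. Then $\omega^2$ is real, hence negative. So the axisymmetric instability found in Ref. [5] implies $|\alpha|>\alpha_c$.

By a *scalarized black hole* we mean a stationary, axisymmetric solution of all the field equations of (1) with the following properties:

- It is smooth everywhere outside the horizon, including on the axis, and it extends smoothly to a nondegenerate Killing horizon of spherical topology.
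- It is asymptotically flat. The metric perturbation and $\phi$ are $O(r^{-1})$ and $F$ is $O(r^{-2})$, with the corresponding decay of derivatives.
- It has no magnetic charge, and $\phi>0$ on and outside the horizon.

We write $M$, $J$, $A_H$ and $\kappa$ for its mass, angular momentum, horizon area and surface gravity.

## III. Scalarized Kerr-Newman black holes

In this section we assume

$$
\sup f-\inf f\le\tfrac1{16},\qquad \sup|f'|<\infty .\tag{4}
$$

This puts no bound on $\alpha$. For the coupling (2) it reads $\beta\ge8|\alpha|$.

**Theorem 1.** *Assume (4), and take any subextremal KN black hole for which $|\alpha|>\alpha_c$. There is a scalarized black hole with the same $J$, $Q$ and $\kappa A_H$. It satisfies*

$$
M^2<\frac{A_H}{16\pi}+\frac{Q^2}{2}+\frac{\pi(Q^4+4J^2)}{A_H}.\tag{5}
$$

KN black holes satisfy (5) with equality.

### A. The reduced energy

We look for solutions of the form

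$$
ds^2=-\rho^2e^{2u}dt^2+e^{-2u}(d\varphi-w\,dt)^2+e^{2u+2k}(d\rho^2+dz^2),\qquad A=A_t\,dt+\psi\,d\varphi .
$$

Regard $(\rho,z,\varphi)$ as cylindrical coordinates on flat $\mathbb R^3$, with gradient $\nabla$ and Laplacian $\Delta$. We follow the standard reduction [11]. There are two changes: $\phi$ contributes its stress tensor, and the electric potential $\chi$ is built from the conserved field $F+f\tilde F$. Let $v$ be the twist potential, and set

$$
\Psi=\psi+i\chi,\qquad P=P_1+iP_2=e^u\nabla\Psi,\qquad T=e^{2u}\big(\nabla v-\mathrm{Im}\,\bar\Psi\nabla\Psi\big).
$$

The reduced Lagrangian is

$$
\mathcal L=|\nabla u|^2+|T|^2+\langle NP,P\rangle+\tfrac14|\nabla\phi|^2,\qquad N=\begin{pmatrix}1+f^2&-f\\-f&1\end{pmatrix},
$$

where $\langle\,,\rangle$ is the real inner product on $\mathbb C=\mathbb R^2$. Its equations are

$$
\begin{gathered}
\Delta u=E:=\langle NP,P\rangle+2|T|^2,\qquad \nabla\cdot(e^{2u}T)=0,\\
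\nabla\cdot(e^uNP)=2ie^u\,T\cdot P,\qquad \Delta\phi=-4f'\,P_1\cdot(P_2-fP_1).
\end{gathered}\tag{6}
$$

A solution of (6) gives a solution of the field equations through the integrable relations

$$
\begin{gathered}
dw=-2\rho e^{2u}{*T},\qquad dA_t+w\,d\psi=\rho e^u{*(P_2-fP_1)},\\
k_\rho=\rho(\mathcal L_{\rho\rho}-\mathcal L_{zz}),\qquad k_z=2\rho\,\mathcal L_{\rho z}.
\end{gathered}\tag{7}
$$

Here $*$ is the Hodge star of the $(\rho,z)$ plane, and $\mathcal L_{ab}$ is $\mathcal L$ with its two derivative indices uncontracted. One also has $k_{\rho\rho}+k_{zz}=-\mathcal L$. The orientation is such that $e^{2u+2k}F\tilde F=-4P_1\cdot(P_2-fP_1)$.

Write $\Phi=(u,v,\Psi)$. For constant $f$, the first three terms of $\mathcal L$ define the metric of the complex hyperbolic plane, whose curvature lies in $[-4,-1]$. The given KN black hole is a harmonic map $\Phi_K$ for $f=0$.

Put $\sigma=\kappa A_H/4\pi=(r_+-r_-)/2$. The horizon is the segment $\rho=0$, $|z|<\sigma$. The axis is $\Gamma=\Gamma_+\cup\Gamma_-$, with $\Gamma_\pm=\{\rho=0,\ \pm z\ge\sigma\}$. The map $\Phi_K$ is smooth on $\mathbb R^3\setminus\Gamma$. On $\Gamma_\pm$ it has $\psi=0$, while $\chi$ and $v$ take constant values that encode $Q$ and $J$.

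Let $u_0,k_0$ belong to the Schwarzschild metric of mass $\sigma$. If $R_\pm$ are the distances to the poles $\rho=0$, $z=\pm\sigma$, then

$$
u_0=-\tfrac12\ln\big[(R_+-z+\sigma)(R_-+z+\sigma)\big],
$$

which is harmonic off $\Gamma$. Set $U=u-u_0$ and define

$$
\mathcal E=\int_{\mathbb R^3}\mathfrak e,\qquad \mathfrak e=|\nabla U|^2+|T|^2+\langle NP,P\rangle+\tfrac14|\nabla\phi|^2 .
$$

The KN value $\mathcal E_K$ is finite. We will prove the following criterion.

**Proposition.** *Assume (4). Suppose a smooth axisymmetric configuration equals $(\Phi_K,0)$ outside a compact subset of $\mathbb R^3\setminus\Gamma$ and has $\mathcal E<\mathcal E_K$. Then the conclusion of Theorem 1 holds.*

Theorem 1 follows because

$$
\mathcal E(\Phi_K,\epsilon\xi)=\mathcal E_K+\tfrac\pi2\epsilon^2I_\alpha[\xi]+O(\epsilon^4).\tag{8}
$$

We may take $\xi$ to vanish near $\Gamma$, since a line in $\mathbb R^3$ has zero capacity.

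### B. Minimization away from the axis

First, exhaust $\mathbb R^3\setminus\Gamma$ by smooth, bounded, axisymmetric domains $\Omega_j$. Minimize $\mathcal E$ among axisymmetric $H^1$ configurations equal to $(\Phi_K,0)$ outside $\Omega_j$. Since $u_0$ is harmonic, $\mathcal E$ differs from $\int_{\Omega_j}\mathcal L$ by a constant. A minimizer $(\Phi_j,\phi_j)$ therefore exists by the direct method. Since $f$ is even, we may take $\phi_j\ge0$.

At fixed $\phi_j$, the map $\Phi_j$ also minimizes among maps without symmetry. Indeed, the energy of any map is at least the average of the energies obtained by rotating its meridian slices.

Let $d_j$ be the hyperbolic distance between $\Phi_j$ and $\Phi_K$. Convexity of the energy for negatively curved targets [13] gives

$$
\int|\nabla d_j|^2\le\mathcal E(\Phi_j,0)-\mathcal E_K\le\mathcal E_K .\tag{9}
$$

The last step uses $N\ge\frac12$.

Let $f_*$ be the midpoint of the range of $f$. The substitution $\chi\to\chi-f_*\psi$ preserves $T$ and the axis values, and replaces $f$ by $f-f_*$. We use the new variables until Sec. III E. Then $|f|\le1/32$, so

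$$
\|N-1\|\le\delta:=\tfrac1{30}.
$$

Norms and distances now refer to the hyperbolic metric with $N=1$. They differ from the previous ones by bounded factors.

**Lemma 1.** *Suppose $B_{2R}\subset\Omega_j$, and the average of $\mathrm{dist}(\Phi_j,o)^2+\phi_j^2$ over $B_{2R}$ is at most $C_1$ for some point $o$. Move $o$ to the origin by a translation and dilation preserving $\mathcal L$. Then $R^m|\nabla^m(\Phi_j,\phi_j)|\le C(m,C_1,f)$ on $B_R$, for all $m\ge0$.*

*Proof.* Drop the index $j$ and scale to $R=1$. On every ball, the hyperbolic energy of $\Phi$ is at most $31/29$ times that of any map with the same boundary values. Compare $\Phi$ with its geodesic contraction toward $o$ and apply hole filling [15]. This bounds $\int_{B_{3/2}}|\nabla\Phi|^2$.

On any ball $B\subset B_{3/2}$, let $H$ be the hyperbolic harmonic map with the boundary values of $\Phi$. The geodesic homotopy from $H$ to $\Phi$ has gradient at most $(1-t)|\nabla H|+t|\nabla\Phi|$. Minimality of $H$ thus gives $\int_B|\nabla H|(|\nabla\Phi|-|\nabla H|)\ge0$. Consequently

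$$
\int_B(|\nabla\Phi|-|\nabla H|)^2\le\int_B\big(|\nabla\Phi|^2-|\nabla H|^2\big)\le\tfrac2{31}\int_B|\nabla\Phi|^2 .
$$

By Bochner's formula $|\nabla H|^2$ is subharmonic. On the concentric ball of one quarter the radius, we get

$$
\|\nabla\Phi\|_{L^2(B/4)}\le\Big(\tfrac18+\sqrt{\tfrac2{31}}\Big)\|\nabla\Phi\|_{L^2(B)}\le0.4\,\|\nabla\Phi\|_{L^2(B)} .
$$

Iteration gives $\int_{B_\epsilon}|\nabla\Phi|^2\le C\epsilon^{5/4}$, so $\Phi$ is Hölder continuous by Morrey's lemma. The same holds for $\phi$, because $|\Delta\phi|\le C|\nabla\Phi|^2$. Hölder continuous weak solutions of the harmonic map system (6) are smooth, with estimates [15]. ∎

By (9) and Lemma 1, a subsequence converges smoothly on compact subsets of $\mathbb R^3\setminus\Gamma$. The limit $(\Phi,\phi)$ solves (6), obeys Lemma 1, and has $\mathcal E<\mathcal E_K$ by Fatou's lemma. The functions $U$, $\phi$ and $d=\lim d_j$ lie in $\dot H^1$, the space of $L^6$ functions with square-integrable gradient.

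Put $C_0=2\sup|f'|$. By (6), $U$ and $C_0U\pm\phi$ are subharmonic off $\Gamma$. They remain subharmonic across $\Gamma$, which has zero capacity. Therefore

$$
U\le0,\qquad 0\le\phi\le C_0|U|.\tag{10}
$$

### C. Continuity at the axis and at infinity

The second step is to rule out singularities on the axis. We work near $\Gamma_+$, and $\Gamma_-$ is treated in the same way. The symmetry

$$
\Psi\to\Psi-\Psi_+,\qquad v\to v-v_+-\mathrm{Im}\,\bar\Psi_+\Psi
$$

sets the axis values $(\Psi_+,v_+)$ to zero. Put $W=e^u\Psi$ and $V=e^{2u}v$, and let $\ell(x)$ be the distance from $x$ to $\Gamma$.

We use balls $B_R(\hat x)$ with $\hat x\in\Gamma_+$, where either $R$ is small, or $\hat x$ is far away and $R=|\hat x|/10$. In both cases the formula for $u_0$ gives

$$
\tfrac25\le\ell\,|\nabla u_0|\le2\quad\text{on }B_{4R}.\tag{11}
$$

**Lemma 2.** *Let $x$ approach a point of $\Gamma$, or infinity, and define $W,V$ using the nearer half-axis. Then $W,V\to0$, and $U,\phi$ have finite limits, which vanish at infinity. Moreover, $\ell^m\nabla^m(U,\phi,W,V)\to0$ for all $m\ge1$.*

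*Proof.* **(i) A differential inequality.** Define

$$
Z=1+|W|^2+2iV,\qquad b=\ln|Z|-u,\qquad L=\ln|Z|-\tfrac12U\ge0 .
$$

On the target, $b$ is the Busemann function of the ideal point $\Psi=v=0$. It has unit gradient, and its Hessian dominates the metric orthogonal to that gradient.

Put $\nu=1/Z$, $c=2\,\mathrm{Re}\,\nu-1$, $s=\sqrt{1-c^2}$ and $\Lambda=2\bar\nu W$. Direct differentiation gives

$$
\nabla Z=2(Z-1)\nabla u+2\bar WP+2iT,\qquad \nabla b=-c\,\nabla u+\langle\Lambda,P\rangle-2\,\mathrm{Im}\,\nu\;T .
$$

Here $|\Lambda|^2+4(\mathrm{Im}\,\nu)^2=s^2$, and $|\nu|,|1-\nu|\le1$.

Let $y^2=|\nabla\Phi|^2-|\nabla b|^2$. The target gradients of $u$ and $b$ meet at an angle whose sine is $s$. Projecting orthogonally to each of them shows that $s|\nabla u|$ and $s|\nabla b|$ are at most $|P|+|T|+y$. Since $u_0=2L-2b-u$, it follows that

$$
s|\nabla u_0|\le2|\nabla L|+3(|P|+|T|+y).\tag{12}
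$$

The gradient flow of $b$ has $\dot u=-c$ and $\dot\Psi=2\bar\nu\Psi$. Under this flow,

$$
\dot P=(1-2i\,\mathrm{Im}\,\nu)P-\Lambda^2\bar P+2i\Lambda\bar\nu\,T-2\Lambda(1-\bar\nu)\nabla u .
$$

Using $\sqrt{2-|\Lambda|^2}+|\Lambda|^2\le2$, we obtain $|\dot P|\le4|P|+4|T|+2y$.

Now vary $\Phi$ along this flow, multiplied by a test function, at fixed $\phi$. Adding half of the equation $\Delta u=E$ gives

$$
\nabla\cdot(\nabla L+X)=\mathcal B,\tag{13}
$$

where

$$
X=\langle(N-1)P,\Lambda\rangle,\qquad \mathcal B=\mathrm{Hess}\,b(\nabla\Phi,\nabla\Phi)+\tfrac12E+\langle(N-1)P,\dot P\rangle .
$$

No derivative of $f$ appears. We have $|X|\le\delta s|P|$ and

$$
\mathcal B\ge\tfrac12|P|^2+|T|^2+y^2-\delta|P|\big(4.5|P|+4|T|+2y\big)\ge0 .
$$

With (11) and (12), this yields

$$
\begin{aligned}
\mathcal B+|\nabla L|^2-|X|\big(|\nabla L|+\ell^{-1}\big)\ge{}&\tfrac12|P|^2+|T|^2+y^2+|\nabla L|^2\\
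&-\delta|P|\big(12|P|+11.5|T|+9.5y+6|\nabla L|\big).
\end{aligned}\tag{14}
$$

The right side is positive definite, because

$$
\tfrac12-12\delta=0.1>0.072>\tfrac14\delta^2(11.5^2+9.5^2+6^2).
$$

By (11) and (12), it also controls $s^2/\ell^2$.

**(ii) Integrability.** Each $\Phi_j$ equals $\Phi_K$ near $\Gamma$, so its $\ln|Z|$ vanishes on $\Gamma_+$. Hence $\int\nabla u_0\cdot\nabla(\zeta^2\ln|Z|)=0$ for a cutoff $\zeta$ supported in $B_{4R}$. The formula for $\nabla b$ gives

$$
\big|\nabla\ln|Z|-(1-c)\nabla u\big|\le s\,(|P|^2+|T|^2)^{1/2}.
$$

Since $(1-c)^2+s^2=2(1-c)$, Cauchy's inequality yields

$$
\int\zeta^2(1-c)|\nabla u_0|^2\le C\int\zeta^2\mathfrak e+4\int\zeta|\nabla\zeta|\,|\nabla u_0|\ln|Z| .\tag{15}
$$

The right side is bounded uniformly in $j$. Indeed, $\nabla u_0$ is locally in $L^{6/5}$, and $\ln|Z|\le\ln|Z_K|+Cd_j$.

Thus the limit has $L\in H^1(B_{2R})$. Since $X\in L^2$ and $\mathcal B\ge0$, Eq. (13) holds weakly across $\Gamma$.

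Choose a sphere of radius between $R$ and $2R$ on which $L$, $\nabla L$ and $X$ have controlled $L^2$ norms. Trudinger's inequality bounds $e^L$ in $L^2$ on this two-dimensional surface. Integrate (13) against $e^{\min(L,n)}$ inside the sphere, use (14), and let $n\to\infty$. This bounds

$$
\int_{B_R}e^L\big(\mathcal B+|P|^2+|\nabla L|^2\big)\quad\text{and}\quad\|e^{L/2}\|_{H^1(B_R)} .\tag{16}
$$

**(iii) A mean value inequality.** Let $\zeta$ now be supported in $B_R$ and equal to $1$ on $B_{R/2}$, and let $\epsilon<R/2$. By (16), we may test (13) with $\zeta^2e^L/\max(|x-\hat x|,\epsilon)$. Use (14) and $|x-\hat x|\ge\ell$. For any constant $\gamma$, the result is

$$
\operatorname*{avg}_{\partial B_\epsilon}(e^L-\gamma)+\frac1C\int_{B_{R/2}}\frac{e^L\big(|\nabla L|^2+s^2/\ell^2\big)}{\max(|x-\hat x|,\epsilon)}\le C\operatorname*{avg}_{B_R}\big(|e^L-\gamma|+s^2e^L\big).\tag{17}
$$

**(iv) Limits on the axis.** Fix $x_0\in\Gamma_+$, take $\hat x=x_0$, and let $\epsilon\to0$. The spherical averages of $e^L$ stay bounded, and the integral converges. Poincaré's inequality then gives radii $R_i\to0$ and a constant $\gamma$ for which the right side of (17) tends to zero.

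Since $e^{-U/2}\le e^L$, the subharmonic function $U$ is finite at $x_0$. It therefore tends to $U(x_0)$ in the mean on $B_{R_i}$. So $|Z|=e^{L+U/2}$ tends in measure to a finite constant, while $s\to0$. Now $s^2=4\,\mathrm{Re}\,\nu\,(1-\mathrm{Re}\,\nu)$ and $|Z|^{-2}\le\mathrm{Re}\,\nu\le|Z|^{-1}$. The constant must be $1$, and hence $\gamma=e^{-U(x_0)/2}$.

Let $x\to x_0$, and let $\hat x$ be the point of $\Gamma$ nearest to $x$. Apply (17) with $R=R_i$ fixed, and afterwards let $i\to\infty$. This gives

$$
\limsup_{x\to x_0}\ \operatorname*{avg}_{B_{2\ell(x)}(\hat x)}|Z|e^{-U/2}\le e^{-U(x_0)/2}.
$$

On the same balls, upper semicontinuity gives $U\le U(x_0)+o(1)$. Since $|Z|\ge1$, we conclude that $Z\to1$ and $U\to U(x_0)$ in measure on the rescaled balls. Upper semicontinuity of both functions $C_0U\pm\phi$ then forces $\phi$ to converge in measure.

On $B_{\ell/2}(x)$, take $o=(u_0(x),0,0)$. By (10), $\mathrm{dist}(\Phi,o)+\phi\le C(1+L)$ there. Lemma 1 applies and upgrades convergence in measure to convergence with all rescaled derivatives.

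**(v) Limits at infinity.** Rescale the far balls $B_{2R}(\hat x)$ to unit size. By (9) and (15), $L\to0$ in $H^1$. By (16), the right side of (17) then tends to zero with $\gamma=1$. Since $U\le0$, the preceding argument applies in a cone around the axis. Outside the cones, Lemma 1 and $d,\phi\in L^6$ give the claim directly. ∎

### D. Decay and smoothness

Next we use barriers and an elliptic bootstrap, in the spirit of Ref. [14]. Put $Y=(e^{u_0}\Psi,e^{2u_0}v)\in\mathbb R^3$. Near $\Gamma$ and near infinity, Eqs. (6) and Lemma 2 give

$$
\Delta Y=|\nabla u_0|^2\,\mathrm{diag}(1,1,4)\,Y+o(1)\big(\ell^{-1}|\nabla Y|+\ell^{-2}|Y|\big).\tag{18}
$$

Hence $\Delta|Y|^2\ge|\nabla u_0|^2|Y|^2$ in the tubes where $u_0$ is large. The function $e^{-u_0}$ satisfies this relation with equality. The maximum principle gives $|Y|^2\le Ce^{-u_0}$ in the tubes.

At large $|x|$, join the two versions of $Y$ with an angular cutoff. They differ by $O(|x|^{-1})$ in the overlap, so

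$$
\Delta|Y|^2\ge\tfrac32\rho^{-2}|Y|^2-C|x|^{-4}.
$$

Since $\Delta(\rho|x|^{-3})=\rho^{-1}|x|^{-3}$, comparison gives

$$
|Y|^2\le C\rho|x|^{-3}.\tag{19}
$$

Near an interior point of $\Gamma_+$, set $\tau=\rho$ and $\eta=z$. Near the pole, set $\rho=\tau|\eta|$ and $z-\sigma=\frac12(|\eta|^2-\tau^2)$, with $\eta\in\mathbb R^2$. This change of variables is conformal in the meridian plane. In both cases (6) keeps its form with the flat Laplacian $\Delta_2$, where

$$
\Delta_m=\partial_\tau^2+\frac{m-1}{\tau}\partial_\tau+\Delta_\eta .
$$

Write $u=\hat U-\ln\tau$, $\Psi=\tau^2p$ and $v=\tau^4n$. The difference $\hat U-U$ is smooth. We have

$$
P=e^{\hat U}\tau\Big(\nabla p+\frac{2p}{\tau}\nabla\tau\Big),\qquad T=e^{2\hat U}\tau^2\Theta,\qquad \Theta=\nabla n+\frac{4n}{\tau}\nabla\tau-\mathrm{Im}\,\bar p\nabla p .
$$

The equations become $\Delta_2\hat U=E$, the scalar equation, and

$$
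\begin{aligned}
\Delta_4p&=\big(2N^{-1}iT-2\nabla\hat U-N^{-1}\nabla N\big)\cdot\Big(\nabla p+\frac{2p}{\tau}\nabla\tau\Big),\\
\Delta_6n&=\mathrm{Im}\,\bar p\,\Delta_2p-4\nabla\hat U\cdot\Theta .
\end{aligned}\tag{20}
$$

We use an elementary Newton potential estimate. Suppose $h$ is bounded if $m=2$, or is $o(\tau^{2-m})$ if $m>2$. Suppose also that $\Delta_mh=O(\tau^{-\mu})$, with $\mu<m$ not an integer. Then the equation holds across $\tau=0$, and

$$
h=O(1+\tau^{2-\mu}),\qquad\nabla h=O(1+\tau^{1-\mu}).
$$

If $\mu<1$, then $\nabla h$ is Hölder continuous. The bootstrap has four stages.

1. The barrier and interior estimates for (18) give $|Y|+\tau|\nabla Y|=O(\tau^{1/2})$. Thus $P,T=O(\tau^{-1/2})$, and then $\nabla\hat U,\nabla\phi=O(\tau^{-1/2})$.
2. Initially $p=O(\tau^{-1/2})$ and $n=O(\tau^{-3/2})$, with gradients one power worse. Each use of (20), first for $p$ and then for $n$, gains any power of $\tau$ below $1/2$. After finitely many steps $p,n$ are bounded and their gradients are $O(\tau^{-1/2})$.
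3. Now $E$ is bounded. So $\nabla\hat U$ and $\nabla\phi$ are Hölder continuous, and their $\tau$ components vanish at $\tau=0$. The source for $p$ then has $\mu<1$, so $\nabla p$ is Hölder continuous. The same follows for $\nabla n$.
4. On functions even in $\tau$, the operator $\tau^{-1}\partial_\tau$ costs two derivatives. Schauder estimates therefore gain one derivative per cycle when applied in the order $(\hat U,\phi)$, $p$, $n$.

Thus $U,\phi,p,n$ are smooth up to the axis and the poles.

The same argument is uniform on the rescaled far balls. There we regard (20) as a linear system for $(p,n)$, so (19) supplies a factor $|x|^{-1}$ in every estimate. Consequently $P,T=O(|x|^{-2})$ and $E=O(|x|^{-4})$. The Newton potential then gives

$$
U=-\frac{m_0}{|x|}+O\Big(\frac{\ln|x|}{|x|^2}\Big),\qquad \phi=O(|x|^{-1}),
$$

for a constant $m_0$, with the corresponding estimates for derivatives.

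### E. The spacetime and its mass

Finally, we integrate (7). Put $K=k-k_0$ and $q=K+2U$. In Schwarzschild coordinates $(\bar r,\theta)$ of mass $\sigma$, the metric is

$$
ds^2=-e^{2U}\Big(1-\frac{2\sigma}{\bar r}\Big)dt^2+e^{-2U}\Big[e^{2q}\Big(\frac{d\bar r^2}{1-2\sigma/\bar r}+\bar r^2d\theta^2\Big)+\bar r^2\sin^2\theta\,(d\varphi-w\,dt)^2\Big].
$$

**Regularity.** Near a pole, the expressions for $P$ and $T$ show that $dw$ and $dA_t+w\,d\psi$ have the form $h_1\,d|\eta|^2+h_2|\eta|^2d\tau^2$, with $h_1,h_2$ smooth. The analogous forms hold elsewhere on the axis and the horizon. So $w$ and $A_t$ are smooth, and $w$ and $A_t+w\psi$ are constant on the horizon.

The equations for $k$ become

$$
\begin{gathered}
\big[\nabla_aq\,\nabla_b\ln\rho-2\nabla_a(u_0+\ln\rho)\nabla_bU-\mathfrak e_{ab}\big]^{\rm TF}=0,\\
q_{\rho\rho}+q_{zz}=2E-\mathfrak e-2\nabla(u_0+\ln\rho)\cdot\nabla U,
\end{gathered}
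$$

where TF denotes the symmetric trace-free part in the meridian plane. Both equations are conformally invariant.

Away from the poles, the first equation shows that $q$ is smooth in $(\rho^2,z)$. It also shows that $q$ is constant on each half-axis and that $K$ equals a constant $K_H$ on the horizon. Near a pole, it bounds the gradient of $q$ in the coordinates $(\tau,|\eta|)$. In those coordinates the second equation has a smooth source, even in both variables. Hence $q$ is smooth at the poles too.

At infinity, the first equation gives $\nabla q=O(\rho|x|^{-4})$. The two axis constants therefore agree, and we set them to zero. This removes any conical singularity and gives $q=O(\rho^2|x|^{-4})$. We also normalize $w=O(|x|^{-2})$ and $A_t=O(|x|^{-1})$.

The solution is thus asymptotically flat, with $M=\sigma+m_0$. Because $K$, $w$ and $A_t+w\psi$ are constant on the horizon, it extends smoothly in corotating Kruskal coordinates. Its horizon data are

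$$
\kappa=\frac{e^{-K_H}}{4\sigma},\qquad A_H=16\pi\sigma^2e^{K_H}.
$$

**Charges.** The axis values of $\chi$ and $\psi$ give electric charge $Q$ and no magnetic charge. Those of $v$ give angular momentum $J$, provided $\psi\to0$ at infinity. To check this, take any limit of $\psi(Rx)$ as $R\to\infty$. By (20), the limit divided by $\rho^2$ is harmonic on $\mathbb R^5\setminus\{0\}$. It is also $O(|x|^{-2})$, so it vanishes.

**Hair.** Suppose $\phi\equiv0$. Then $\Phi$ and $\Phi_K$ are harmonic maps into the same hyperbolic space, so $d$ is subharmonic. Since $d\in\dot H^1$, this forces $d=0$, contradicting $\mathcal E<\mathcal E_K$. The strong maximum principle now gives $\phi>0$.

**Mass.** In the meridian half-plane, the second-order equation for $k$ reads

$$
\rho\,\mathfrak e=\partial_a\big(K\partial_a\rho-\rho\,\partial_aK-2\rho U\partial_au_0\big).
$$

Integrate this identity, as in Ref. [12]. The axis contributes $-\int q\,dz=0$, the horizon contributes $-2\sigma K_H$, and infinity contributes $4m_0$. Thus

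$$
\frac{\mathcal E}{8\pi}=M-\sigma-\frac\sigma2\ln\frac{A_H}{16\pi\sigma^2}.
$$

Let $\mathcal M(A_H)$ be the square root of the right side of (5), and let $A_K$ be the area of the given KN black hole. The function $\mathcal M$ is convex in $\ln A_H$. By the first law, its slope at $A_K$ is $\sigma/2$. Hence $\mathcal E<\mathcal E_K$ implies

$$
M<\mathcal M(A_K)+\frac\sigma2\ln\frac{A_H}{A_K}\le\mathcal M(A_H).
$$

This proves the Proposition and Theorem 1. ∎

These solutions have no equatorial reflection symmetry, even allowing sign changes of $F$ and $\phi$. Under such a symmetry $\Box\phi$ and $f'F\tilde F$ would have opposite parities. Both would vanish, and so would $\phi$.

## IV. Extension to black holes without spin

On an electric Reissner-Nordström (RN) background $F\tilde F=0$, so scalar perturbations obey the free wave equation for every $\alpha$. Nevertheless, scalarized solutions exist.

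**Theorem 2.** *Take a subextremal RN black hole with charge $Q$ and horizon radius $r_+$. Let $f$ be the coupling (2), with*

$$
0<8|\alpha|\le\beta\le\frac{\alpha^2Q^2}{300\,r_+^2}.\tag{21}
$$

*There is a scalarized black hole with $J=0$ and the same $Q$ and $\kappa A_H$. It satisfies (5) and is not spherically symmetric. The conclusion of Theorem 1 also holds for all sufficiently close KN black holes, although they have $|\alpha|<\alpha_c$.*

*Proof.* In this section put $h=r_+/r$ and $y=\cos\theta$. The RN potentials are $e^{-2u}=r^2(1-y^2)$, $\chi=Qy$ and $\psi=v=0$. Keep $u$ and $\chi$, and take

$$
\psi=\gamma Qh(1-y^2),\qquad v=-\chi\psi,\qquad \phi=\frac{h(1+y)}{\sqrt{8\beta}},
$$

with $\gamma$ a constant. Writing $D=(r-r_+)(r-r_-)$, we find

$$
\begin{aligned}
\frac{\mathcal E-\mathcal E_K}{2\pi}=\int dr\,dy\,\Big\{&\frac{1+f^2}{r^2}\Big[\frac{D\psi_r^2}{1-y^2}+\psi_y^2\Big]+\frac{4Q^2\psi^2}{r^4(1-y^2)}\\
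&-\frac{2Qf\psi_y}{r^2}+\frac14\big[D\phi_r^2+(1-y^2)\phi_y^2\big]\Big\}.
\end{aligned}
$$

Use $D\le r^2(1-h)$, $|Q|\le r_+$ and $|f|\le1/16$. The terms quadratic in $\psi$ are at most $\gamma^2Q^2/r_+$ times

$$
\tfrac{257}{256}\big(\tfrac19+\tfrac89\big)+\tfrac{16}{15}<2.1 .
$$

The scalar gradient terms are at most $r_+/12\beta$. The term linear in $\psi$ equals $4\gamma Q^2\mathcal I/r_+$, where $\mathcal I=\int_0^1dh\int_{-1}^1dy\,hyf$. Pairing $y$ with $-y$ gives

$$
|\mathcal I|\ge\frac{|\alpha|}{2\beta}\int_0^1\!\!\int_0^1\frac{h^3y^2}{2\sqrt e}\,dh\,dy=\frac{|\alpha|}{48\sqrt e\,\beta}.
$$

Minimizing over $\gamma$ and using (21), we obtain

$$
\frac{\mathcal E-\mathcal E_K}{2\pi}\le\frac{r_+}{12\beta}-\frac{\alpha^2Q^2}{3300\,\beta^2r_+}<0 .
$$

Now cut off $\psi$ and $\phi$ at infinity and, logarithmically, near $\Gamma$, keeping $v=-\chi\psi$. The change in energy can be made arbitrarily small, so the Proposition applies.

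A spherical solution without magnetic charge has $F\tilde F=0$, and hence $\phi=0$. The solution just obtained is therefore not spherical.

The energy change under this compactly supported deformation depends continuously on the background, so it stays negative for nearby KN black holes. For small $|a|$, Eq. (3) gives $\alpha_c>|\alpha|$. ∎

The energy gain has a simple origin. An angle-dependent $f(\phi)$ in the Coulomb field induces a magnetic dipole, and the resulting $F\tilde F$ supports the scalar. The decoupling limit cannot capture this effect, because it freezes the Maxwell field.

## V. Extension to other coupling functions

Near the threshold, assumption (4) can be dropped.

**Theorem 3.** *Take a subextremal KN black hole with $aQ\neq0$. Let $f$ be any smooth even function with $f(0)=0$ and $|f''(0)|=\alpha_c$. There are numbers $\lambda_n\to1$ such that the theory with coupling $f(\lambda_n\phi)$ has a scalarized black hole with the given $J$, $Q$ and $\kappa A_H$. These solutions approach KN: $\phi_n\to0$ and $U_n\to U_K$ uniformly, and $\Phi_n\to\Phi_K$ smoothly away from the axis.*

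This includes the quadratic coupling, and the coupling (2) for any ratio $\beta/\alpha$.

*Proof.* **Construction.** Choose an even $\hat f$ that satisfies (4) and equals $f$ near zero. In the corresponding energy, replace $\mathcal D=\frac14\int|\nabla\phi|^2$ by $\frac12\mathcal D+n\mathcal D^2$. This doubles the effective coupling in (8), so some trial configuration has energy below $\mathcal E_K$.

Minimize as in Sec. III B. The only change in (6) is a factor

$$
\lambda^2=\big(\tfrac12+2n\mathcal D\big)^{-1}\le2
$$

on the right side of the scalar equation. Along a subsequence of the domains, $\lambda$ tends to some $\lambda_n>0$. The arguments of Sec. III give a regular solution $(\Phi_n,\phi_n)$ with $\phi_n>0$. The rescaled field $\phi_n/\lambda_n$ solves the theory with coupling $\hat f(\lambda_n\,\cdot)$.

**Convergence.** The constants in Secs. III B and III C are independent of $n$, and $\mathcal D^2\le\mathcal E_K/n$. Every subsequential limit therefore has $\phi=0$, and so equals $\Phi_K$.

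To see that the convergence of $U_n$ and $\phi_n$ is uniform, let $x_n\to x_0\in\Gamma$. By (16), the right side of (17) converges to its KN value. That value is small for $\gamma=e^{-U_K(x_0)/2}$ and small $R$. The submean inequality for $U_n$ and $C_0U_n\pm\phi_n$ replaces upper semicontinuity. Step (iv) of Lemma 2 then gives $U_n(x_n)\to U_K(x_0)$ and $\phi_n(x_n)\to0$. Step (v) is already uniform in $n$. In particular, $\hat f=f$ on the range of $\phi_n$ for large $n$.

**The limit of $\lambda_n$.** Write the scalar equation as $-\Delta\phi_n=\lambda_n^2c_n\phi_n$, where $|c_n|\le CE_n$. Since $\phi_n$ is a positive solution in $\dot H^1$, it is the ground state:

$$
\lambda_n^{-2}=\sup_\xi\frac{\int c_n\xi^2}{\int|\nabla\xi|^2},
$$

where $\xi$ ranges over axisymmetric functions. For the limiting weight $c_K$, this supremum equals $1$ because $|f''(0)|=\alpha_c$.

The Newton potentials $(-\Delta)^{-1}E_n=-U_n$ converge uniformly, and $E_n\to E_K$ locally uniformly off $\Gamma$. By Dini's theorem, the part of $E_K$ outside a large compact subset of $\mathbb R^3\setminus\Gamma$ has a uniformly small potential. The same is then true of $E_n$ for large $n$. It follows that $(-\Delta)^{-1}|c_n-c_K|\to0$ uniformly. The standard bound

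$$
\int|c|\,\xi^2\le\big\|(-\Delta)^{-1}|c|\big\|_\infty\int|\nabla\xi|^2
$$

now gives $\lambda_n\to1$. ∎

## VI. Summary and Discussion

We have shown that scalarization by the electromagnetic Chern-Simons term survives the backreaction of the scalar on both the metric and the Maxwell field. For the coupling of Ref. [5] with $\beta\ge8|\alpha|$, scalarized black holes exist at every point of the region of axisymmetric instability, for all subextremal spins and charges. They have a nodeless scalar field, lack equatorial symmetry, and obey the strict mass inequality (5).

The linear threshold does not bound their domain of existence. Under (21), they persist down to $J=0$, where the hairless solution is spherical and the effective scalar mass vanishes identically.

The constant $1/16$ is not optimal, and we do not know whether the amplitude bound can be removed away from the threshold. We have not proved uniqueness or dynamical stability, so it remains to be shown that these solutions are the end states of the evolution. The gravitational coupling $R\tilde R$ leads to third-order equations and is not covered by this method.
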